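\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\MinA}{\mathrm{MinA}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dIF}{\mathrm d_{\mathcal{IF}}}
\newcommand{\dVIF}{\mathrm d_{\mathcal{VIF}}}
\newcommand{\dGH}{\mathrm d_{GH}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of Width Stability in Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stufflebeam and Sweeney proved the rotationally symmetric case of a conjecture of Marques--Neves on the stability of the width of spheres, in every dimension $n\geqslant 3$. We give a short, direct proof of their theorem, which also yields a H\"older rate in the volume preserving intrinsic flat distance.
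\end{abstract}

\maketitle

\section{Introduction}

A lower bound on scalar curvature limits how wide a sphere can be. Marques and Neves \cite{MN} showed that a three-sphere with $\mathrm{Ric}>0$ and $\Scal\geqslant 6$ has min-max width at most $4\pi$, and that only the unit round sphere attains this value. They later proposed a stable version of this rigidity statement (see \cite{S}), phrased in terms of
\[
\MinA_g:=\inf\{\Vol_g^{n-1}(\Sigma):\Sigma\text{ is a closed minimal hypersurface}\}.
\]
Their conjecture is that a three-sphere of bounded diameter and volume, on which $\Scal\geqslant 6$ and $\MinA\geqslant 4\pi$ almost hold, is close to the round sphere in the intrinsic flat distance $\dIF$ of Sormani--Wenger \cite{SW}.

Stufflebeam and Sweeney \cite{SS} confirmed this for rotationally symmetric metrics, in all dimensions and with no volume bound. We reprove their main theorem\footnote{This is Theorem A of \cite{SS}. The introduction of that paper prints the three-dimensional constant $6$. We follow the statement for general $n$ in its last section, where the constant is $n(n-1)$.} in the following quantitative form. Here $\dVIF$ is the sum of $\dIF$ and the absolute difference of the volumes.

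\begin{mainthm}\label{t:main}
Let $n\geqslant 3$ and $0\leqslant\varepsilon<\frac1{2n}$. Suppose that $g$ is a rotationally symmetric metric on $\bS^n$ with
\begin{itemize}
\item $\diam_g(\bS^n)\leqslant D$;
\item $\Scal_g\geqslant n(n-1)(1-\varepsilon)^2$;
\item $\MinA_g\geqslant\omega_{n-1}(1-\varepsilon)^{n-1}$.
\end{itemize}
Then
\[
\dVIF\big((\bS^n,g),(\bS^n,g_{rd})\big)\leqslant C(n)\,(D+\pi)\,\varepsilon^{1/n}.
\]
In particular, for each $\delta>0$ this distance is at most $\delta$ once $\varepsilon\leqslant\varepsilon(n,D,\delta)$.
\end{mainthm}

The difficulty is that $g$ may have long thin spines at its poles. The proof in \cite{SS} argues by contradiction. It extracts a limit by Arzel\`a--Ascoli, compares metrics in two overlapping coordinate systems, cuts off the spines, and estimates each of the quantities in a theorem of Lakzian--Sormani \cite{LS}. Our proof keeps the spines, uses only the arclength coordinate, and has two steps.
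\begin{enumerate}
\item Extend the warping function of $g$ by zero. Comparison with the equation $y''+y=0$ shows that it is uniformly close, on the whole line, to the warping function of the round sphere.
\item Uniformly close warping functions define uniformly close pseudodistances on one cylinder. The straight-line homotopy between their Kuratowski maps is then a filling of small mass.
\end{enumerate}
In effect we compare $g$ with a round sphere that has a segment attached at each pole. The segments match the spines but carry no $n$-dimensional current. From the theory of currents we need only Stokes' formula and the mass bound for a Lipschitz image.

Several ingredients come from earlier work. The monotone quantity in the first step is the Hawking mass with a cosmological constant. The Hawking mass also drives Lee and Sormani's work on the positive mass theorem in rotational symmetry \cite{LeS}. The bound \eqref{e:mass} and the uniqueness of the minimal leaf appear in \cite{SS}, in different forms. Park, Tian and Wang \cite{PTW} extend warping functions by zero in their compactness theorem. Straight-line fillings in a Banach space are used in \cite[Section 5]{SW}, and recently by Ruviaro \cite{R}. The closest precedent for the second step is the appendix of Huang--Lee--Sormani \cite{HLS}, which bounds $\dIF$ by the uniform distance between bi-Lipschitz equivalent metrics. Allen and Sormani \cite{AS} applied it to positive warping functions. What we add is the global estimate of the first step, and the observation that in the second step the warping functions may vanish, so that nothing has to be cut off.

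The same estimates give the other three theorems of \cite{SS}. Let $W_g$ denote the largest area of an orbit of the rotation group.

\begin{mainthm}\label{t:other}
Let $g$ be a rotationally symmetric metric on $\bS^n$, $n\geqslant3$, and suppose that $\sigma:=4n\varepsilon^{1/n}\in(0,\frac14]$.
\begin{enumerate}
\item[(i)] If $\Scal_g\geqslant n(n-1)$ and $W_g\geqslant\omega_{n-1}$, then $g$ is isometric to $g_{rd}$.
\item[(ii)] Under the hypotheses of Theorem \ref{t:main}, there is a union $Z$ of two smooth balls with
\[
\Vol^n_g(Z)+\Vol^{n-1}_g(\partial Z)\leqslant\omega_{n-1}(D+2)(3\sigma)^{n-1},\qquad
\dGH\big((\bS^n\setminus Z,g),(\bS^n,g_{rd})\big)\leqslant7\sigma.
\]
Here $\bS^n\setminus Z$ may carry either the restricted distance or its own length distance.
\item[(iii)] If $\mathrm{Ric}_g\geqslant0$, $\Scal_g\geqslant n(n-1)(1-\varepsilon)^2$ and $W_g\geqslant\omega_{n-1}(1-\varepsilon)^{n-1}$, then $\dGH((\bS^n,g),(\bS^n,g_{rd}))\leqslant16\sigma$.
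\end{enumerate}
\end{mainthm}

Section \ref{s:back} fixes the setting. Section \ref{s:apriori} carries out the first step, and Section \ref{s:stab} carries out the second and proves Theorem \ref{t:main}. Theorem \ref{t:other} is deduced in Section \ref{s:other}.

\subsection{Notation}
We write $g_{rd}$ for the unit round metric in any dimension, $\omega_{n-1}$ for the volume of the unit $(n-1)$-sphere, $\dGH$ for the Gromov--Hausdorff distance, and $C(n)$ for constants that depend only on $n$. Throughout, $n\geqslant3$, $0\leqslant\varepsilon<\frac1{2n}$, and
\[
\kappa:=1-\varepsilon .
\]

\section{Background and Preliminaries}\label{s:back}

\subsection{Rotationally Symmetric Spheres}
A rotationally symmetric metric on $\bS^n$ has the form
\[
g=ds^2+f(s)^2g_{rd}\qquad\text{on }[a,b]\times\bS^{n-1},
\]
where $f$ is smooth on $[a,b]$, positive on $(a,b)$, and zero at $a$ and $b$. The distance between the poles is $b-a$, so $b-a\leqslant\diam_g(\bS^n)$. We translate $s$ so that $f$ attains its maximum $R$ at $s=0$, and we \emph{extend $f$ by zero to all of $\bR$}. We call the result the \emph{profile} of $g$. The profile of the round sphere is
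\[
c(s)=\begin{cases}\cos s,&|s|\leqslant\pi/2,\\ 0,&|s|\geqslant\pi/2.\end{cases}
\]
On $(a,b)$ we have $\Scal_g=(n-1)\big[(n-2)(1-f'^2)-2ff''\big]/f^2$. Hence the hypothesis $\Scal_g\geqslant n(n-1)\kappa^2$ can be written as
\begin{equation}\label{e:scal}
2f\,(f''+\kappa^2f)\leqslant(n-2)(1-f'^2-\kappa^2f^2).
\end{equation}
The leaf $\{s\}\times\bS^{n-1}$ has area $\omega_{n-1}f(s)^{n-1}$, and it is minimal exactly when $f'(s)=0$.

\begin{lem}\label{l:one}
Assume \eqref{e:scal}. Then $f''<0$ at each critical point where $f\geqslant\kappa$. If also $\MinA_g\geqslant\omega_{n-1}\kappa^{n-1}$, then $R\geqslant\kappa$ and $0$ is the only critical point of $f$ in $(a,b)$.
\end{lem}

\begin{proof}
At such a point \eqref{e:scal} gives $2ff''\leqslant n-2-n\kappa^4\leqslant4n\varepsilon-2<0$. The bound on $\MinA_g$ forces $f\geqslant\kappa$ at every critical point in $(a,b)$, so all of them are strict local maxima. There cannot be two, since a local minimum would lie between them.
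\end{proof}

\subsection{The Intrinsic Flat Distance}
We use the currents of Ambrosio--Kirchheim \cite{AK}. Let $N$ be a compact oriented Riemannian $k$-manifold, possibly with boundary and corners, and let $F$ be a Lipschitz map from $N$ to a complete metric space $Y$. Then
\[
F_\#\cur N(\psi_0,\dots,\psi_k)=\int_N(\psi_0\circ F)\,d(\psi_1\circ F)\wedge\dots\wedge d(\psi_k\circ F),
\]
for Lipschitz functions $\psi_i$ on $Y$, defines an integral $k$-current. Its boundary and mass satisfy
\begin{equation}\label{e:currents}
\partial F_\#\cur N=F_\#\cur{\partial N},\qquad \mathbf M(F_\#\cur N)\leqslant\mathrm{Lip}(F)^k\,\Vol^k(N).
\end{equation}
If $k\geqslant2$ and $F$ depends on a single coordinate, then the wedge product vanishes and $F_\#\cur N=0$.

For closed oriented Riemannian $n$-manifolds $M_0$ and $M_1$, the distance $\dIF(M_0,M_1)$ is defined in \cite{SW} as the infimum of $\mathbf M(A)+\mathbf M(B)$. The infimum runs over all distance preserving maps $\iota_j:M_j\to Y$ into a common complete metric space, and all integral currents $A,B$ in $Y$ with
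\[
\iota_{1\#}\cur{M_1}-\iota_{0\#}\cur{M_0}=A+\partial B .
\]
Our filling will have $A=0$.

\section{An A Priori Estimate for the Profile}\label{s:apriori}

\begin{prop}\label{p:profile}
Assume \eqref{e:scal}, that $R\geqslant\kappa$, and that $0$ is the only critical point of $f$ in $(a,b)$. Then $f\leqslant2$ and
\[
|f-c|\leqslant4n\,\varepsilon^{1/n}\qquad\text{on }\bR.
\]
\end{prop}

\begin{proof}
By reflection it suffices to consider $s\geqslant0$. Put $\eta=\varepsilon^{1/n}$ and $m=f^{n-2}(1-f'^2-\kappa^2f^2)$. Since $f'<0$ on $(0,b)$, inequality \eqref{e:scal} gives
\begin{equation}\label{e:mono}
m'=f^{n-3}f'\,\big[(n-2)(1-f'^2-\kappa^2f^2)-2f(f''+\kappa^2f)\big]\leqslant0
\end{equation}
there. As $m(b)=0$, we get $0\leqslant m\leqslant m(0)=R^{n-2}(1-\kappa^2R^2)$ on $[0,b]$. In particular $R\leqslant\kappa^{-1}\leqslant1+2\varepsilon\leqslant2$. Moreover $R^{n-2}\leqslant\kappa^{-n}\leqslant2$ and $1-\kappa^2R^2\leqslant1-\kappa^4\leqslant4\varepsilon$, so
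\begin{equation}\label{e:mass}
0\leqslant m\leqslant8\varepsilon\qquad\text{on }[0,b].
\end{equation}
Each half of \eqref{e:mass} gives one half of the estimate.

\emph{Lower bound.} Since $m\geqslant0$, we have $f'^2\leqslant1-\kappa^2f^2$ on $(0,b)$, where also $\kappa f<1$. Hence $\arccos(\kappa f)$ is $1$-Lipschitz on $[0,\infty)$. Its value at $0$ is at most $\alpha:=\arccos\kappa^2$, and $\alpha\leqslant\frac\pi2\sin\alpha\leqslant\pi\sqrt\varepsilon\leqslant4n\eta$. For $0\leqslant s\leqslant\pi/2$ it follows that
\[
f(s)\geqslant\kappa f(s)\geqslant\cos(s+\alpha)\geqslant\cos s-4n\eta .
\]
For $s\geqslant\pi/2$ we have $f\geqslant0=c$.

\emph{Upper bound.} Wherever $f>\eta$, inequalities \eqref{e:scal} and \eqref{e:mass} give
\[
f''+f\leqslant(1-\kappa^2)f+\frac{(n-2)\,m}{2f^{n-1}}\leqslant4\varepsilon+4(n-2)\eta\leqslant4(n-1)\eta .
\]
Let $0\leqslant s\leqslant\pi/2$. If $f(s)>\eta$, then $f>\eta$ on $[0,s]$ by monotonicity, and variation of constants yields
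\[
f(s)=R\cos s+\int_0^s\sin(s-t)\,(f''+f)(t)\,dt\leqslant\cos s+2\varepsilon+4(n-1)\eta\leqslant\cos s+4n\eta .
\]
If $f(s)\leqslant\eta$, the same bound is trivial. Finally, for $s\geqslant\pi/2$ we have $f(s)\leqslant f(\pi/2)\leqslant4n\eta$.
\end{proof}

\section{Stability of the Width: Proof of Theorem \ref{t:main}}\label{s:stab}

This section compares two profiles, and uses no curvature hypothesis until its last paragraph. Fix a compact interval $I$, and give the cylinder $X=I\times\bS^{n-1}$ the metric $ds^2+4g_{rd}$, with distance $d_X$. A continuous function $u:I\to[0,2]$ defines a pseudodistance $d_u\leqslant d_X$ on $X$ by
\[
d_u(x,y)=\inf\int_0^1\sqrt{s'^2+u(s)^2|\theta'|^2}\,dt,
\]
where the infimum is over Lipschitz paths $(s(t),\theta(t))$ from $x$ to $y$.

Suppose that $u$ is the profile of a metric $g$ and that $[a,b]\subset I$. Then on $[a,b]\times\bS^{n-1}$ the pseudodistance $d_u$ is the distance of $g$ in polar coordinates. Indeed, replacing $s(t)$ by the nearest point of $[a,b]$ does not lengthen a path. Conversely, a minimizing geodesic of $g$ lifts to a path of the same length, with an arc of length zero inserted where it meets a pole.

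\begin{lem}\label{l:dist}
For continuous $u,v:I\to[0,2]$ we have $|d_u-d_v|\leqslant\pi\sup|u-v|$.
\end{lem}

\begin{proof}
Given a path with $\int|\theta'|>\pi$, replace $\theta$ by a shortest arc in $\bS^{n-1}$ with the same endpoints, traversed with speed proportional to $|\theta'(t)|$. The constant of proportionality is less than $1$, so neither the $u$-length nor the $v$-length increases. Both infima may therefore be taken over paths with $\int|\theta'|\leqslant\pi$. The two lengths of such a path differ by at most $\int|u(s)-v(s)|\,|\theta'|\leqslant\pi\sup|u-v|$.
\end{proof}

\begin{prop}\label{p:fill}
Let $g_0,g_1$ be rotationally symmetric metrics on $\bS^n$ whose profiles $f_0,f_1$ are supported in $I$ and bounded by $2$. If $|f_0-f_1|\leqslant\sigma$, then
\[
\dVIF\big((\bS^n,g_0),(\bS^n,g_1)\big)\leqslant C(n)\,|I|\,\sigma .
\]
\end{prop}

\begin{proof}
We may assume $\sigma>0$. The volumes $\omega_{n-1}\int_If_j^{n-1}$ differ by at most $(n-1)2^{n-2}\omega_{n-1}|I|\sigma$, so it remains to bound $\dIF$.

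Let $Y=C^0(X)$ with the supremum norm, and define the Kuratowski maps
\[
K_j:X\to Y,\qquad K_j(x)=d_{f_j}(x,\cdot)\qquad(j=0,1).
\]
By the triangle inequality, $\|K_j(x)-K_j(y)\|=d_{f_j}(x,y)\leqslant d_X(x,y)$. On the part of $X$ between the poles of $g_j$, the map $K_j$ is thus the polar coordinate map followed by a distance preserving map $\iota_j:(\bS^n,g_j)\to Y$. On the rest of $X$ we have $f_j=0$, so there $K_j$ depends only on $s$ and contributes no current. Hence
\begin{equation}\label{e:ends}
K_{j\#}\cur X=\iota_{j\#}\cur{\bS^n}.
\end{equation}

By Lemma \ref{l:dist}, $\|K_0(x)-K_1(x)\|\leqslant\lambda:=\pi\sigma$ for all $x$. On the Riemannian product $N=[0,\lambda]\times X$ define
\[
H(t,x)=\Big(1-\frac t\lambda\Big)K_0(x)+\frac t\lambda\,K_1(x).
\]
This map is $1$-Lipschitz in $t$ and in $x$ separately, so $\mathrm{Lip}(H)\leqslant\sqrt2$. Both profiles vanish at the endpoints of $I$. On each component of $[0,\lambda]\times\partial X$ the map $H$ therefore depends only on $t$, and these faces contribute no current. By \eqref{e:currents} and \eqref{e:ends}, the current $B=H_\#\cur N$ satisfies
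\[
\partial B=\iota_{1\#}\cur{\bS^n}-\iota_{0\#}\cur{\bS^n},\qquad
\mathbf M(B)\leqslant2^{\frac{n+1}2}\,\Vol^{n+1}(N)=2^{\frac{n+1}2}\cdot\pi\sigma\cdot2^{n-1}\omega_{n-1}|I| .
\]
This is the required bound on $\dIF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:one} and Proposition \ref{p:profile}, the profile of $g$ satisfies $f\leqslant2$ and $|f-c|\leqslant4n\varepsilon^{1/n}$. Both $f$ and $c$ are supported in the interval $I=[a,b]\cup[-\frac\pi2,\frac\pi2]$, whose length is at most $D+\pi$. Now apply Proposition \ref{p:fill}.
\end{proof}

\section{Rigidity and Gromov--Hausdorff Stability: Proof of Theorem \ref{t:other}}\label{s:other}

Note that $W_g=\omega_{n-1}R^{n-1}$, and that $\sigma\leqslant\frac14$ implies $\varepsilon<\frac1{2n}$.

\begin{proof}[Proof of (i)]
Here we use the preceding sections with $\varepsilon=0$. Since $R\geqslant1$, Lemma \ref{l:one} gives $f''(0)<0$. Suppose that $f'$ has a first zero $s_1$ in $(0,b)$. Then $f'<0$ on $(0,s_1)$ and $f''(s_1)\geqslant0$, so $f(s_1)<1$ by the same lemma. Thus $m(s_1)>0\geqslant m(0)$, although the computation \eqref{e:mono} gives $m'\leqslant0$ on $(0,s_1)$. This contradiction and its mirror image show that $0$ is the only critical point. Proposition \ref{p:profile} now gives $f=c$.
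\end{proof}

\begin{proof}[Proof of (ii)]
We know that $|f-c|\leqslant\sigma$. On $J=[-\frac\pi2+2\sigma,\frac\pi2-2\sigma]$ we have $c\geqslant\sin2\sigma>\sigma$, so $J\subset(a,b)$. Let $Z=\{s\notin J\}$, a union of two balls about the poles. Outside the interior of $J$ we have $c\leqslant2\sigma$ and $f\leqslant3\sigma$, which gives the bound on the volumes of $Z$ and $\partial Z$.

The band $J\times\bS^{n-1}$ is $2\sigma$-dense in the round sphere. On this band the restricted distance of $g$ is $d_f$. The length distance is $d_{\hat f}$, where $\hat f$ is the continuous function that equals $f$ on $J$ and is constant on either side of $J$. Both $f$ and $\hat f$ are within $3\sigma$ of $c$, so by Lemma \ref{l:dist} both distances are within $3\pi\sigma$ of $d_c$. In either case $\dGH\leqslant\frac32\pi\sigma+2\sigma\leqslant7\sigma$.
\end{proof}

\begin{proof}[Proof of (iii)]
Since $\mathrm{Ric}_g(\partial_s,\partial_s)=-(n-1)f''/f$, the function $f$ is concave on $[a,b]$. Also $R\geqslant\kappa$, so $f''(0)<0$ by Lemma \ref{l:one}. Hence $0$ is the only critical point, and Proposition \ref{p:profile} gives $|f-c|\leqslant\sigma$. This is all that the Gromov--Hausdorff estimate in (ii) used, so that estimate holds here too.

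If $b>\pi/2$, concavity gives $\sigma\geqslant f(\frac\pi2)\geqslant\frac12\big(1-\frac{\pi}{2b}\big)$. Therefore $b\leqslant\frac\pi2+2\pi\sigma$ in all cases, and likewise for $-a$. The two balls forming $Z$ then have radius at most $(2\pi+2)\sigma\leqslant9\sigma$. Restoring them increases the bound in (ii) by at most $9\sigma$.
\end{proof}

\end{document}
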